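\documentclass[10pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\1{{\mathbf 1}}

\title{Exact Orlicz Endpoints for Polynomial Ergodic Averages\\ along Nested Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine exactly how much integrability is needed for the almost everywhere convergence of certain polynomial ergodic averages. For one fixed polynomial automorphism of $\Z^4$ and each $a>0$, we give a nested sequence of boxes along which the optimal Orlicz class is $L(\log\log L)^a$. Along another explicit nested sequence, convergence holds on $L\log L$ and fails on $L(\log L)^\theta$ for every $\theta<1/2$. The same failure occurs for ordinary Ces\`aro averages along a sequence of bracket polynomials in $\Z^8$.
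\end{abstract}

\section{Introduction}

Let $(X,\mu,\tau)$ be a $\Z^d$-system, that is, a standard probability space with a measure-preserving action $v\mapsto\tau^v$ of $\Z^d$. Let $\{A_j\}$ be a sequence of averages $A_jf=\sum_v\mu_j(v)f\circ\tau^v$, where the $\mu_j$ are finitely supported probability measures on $\Z^d$. For a nondecreasing $\psi:[0,\infty)\to[1,\infty)$, write $L\psi(L)$ for the class of $f$ with $\int|f|\psi(|f|)\,d\mu<\infty$.

We call $\{A_j\}$ \emph{universally good for $L\psi(L)$} if $A_jf$ converges almost everywhere in every system and for every $f\in L\psi(L)$. We call it \emph{universally bad for $L\psi(L)$} if every free system carries a nonnegative $f\in L\psi(L)$ with $\limsup_jA_jf=\infty$ almost everywhere.

The $L^p$ theory of polynomial averages is now well understood. Bourgain \cite{Bo} proved convergence for $p>1$ for polynomials in one variable. Bourgain, Mirek, Stein and Wright \cite{BMSW}, and then Hejna-{\L}y\.zwa, Kim, Langowski, Mirek, Song and Wright \cite{H}, extended this to all polynomial mappings averaged over arbitrary boxes $[1,N_1]\times\dots\times[1,N_k]$. For linear mappings and nested boxes, $L^1$ suffices, whatever the shapes of the boxes \cite{Te}. For nonlinear ones it need not: Buczolich and Mauldin \cite{BM} proved divergence in $L^1$ along the squares, and LaVictoire \cite{LaV} proved it along the powers and the primes, for every subsequence of the averages.

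This leaves the problem of finding where, between $L^1$ and $L^p$, convergence begins. Sufficient Orlicz conditions were given by Trojan \cite{Tr} for the primes and by Mousavi \cite{Mo} for their squares. Sequences built to separate prescribed classes go back to Bellow \cite{Be}; see Parrish \cite{Pa} for Orlicz classes. We have found no published polynomial example whose exact endpoint lies beyond $L^1$, when the average is taken along a single nested sequence of boxes.

We give such examples for the mapping
\[
P(n_1,n_2,l,m):=(n_1,\ n_2,\ l+n_1m+n_2m^2,\ m)
\]
and the averages
\[
A_{N,M}f(x):=\frac1{N^2M^2}\sum_{n_1,n_2=1}^N\ \sum_{l,m=1}^Mf(\tau^{P(n_1,n_2,l,m)}x).
\]

\begin{theorem}\label{exact}
For every $a>0$ there is an increasing sequence $\{M_j\}$ such that, with $N_j=2^{M_j}$, the averages $A_{N_j,M_j}$ are universally good for $L\psi(L)$ if
\[
\liminf_{t\to\infty}\frac{\psi(t)}{(\log\log t)^a}>0,
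\]
and universally bad for $L\psi(L)$ otherwise. For $a=1$ one may take $M_j=2^{2^j}$.
\end{theorem}

With more boxes in the sequence, a power of the logarithm becomes necessary.

\begin{theorem}\label{power}
Let $M_j=2^j$ and $N_j=2^{j^3}$. The averages $A_{N_j,M_j}$ are universally good for $L\log L$. They are universally bad for $L\psi(L)$ whenever
\begin{equation}\label{small}
\psi(t)=o\left(\frac{\sqrt{\log t}}{\log\log t}\right),
\end{equation}
and in particular for $L(\log L)^\theta$ when $\theta<1/2$.
\end{theorem}

The negative result also applies to Ces\`aro averages along a sequence of generalized polynomials in the sense of \cite{BL}.

\begin{theorem}\label{bracket}
Let $a_n=\lfloor\alpha n\rfloor$, $b_n=\lfloor\sqrt2\,n\rfloor$, and
\[
u(n)=(n,\ a_n,\ n^2,\ na_n,\ b_n,\ b_nn^2,\ b_nna_n,\ b_na_n^2)\in\Z^8.
\]
For a residual set of $\alpha\in\R$, the averages $\frac1K\sum_{n=1}^Kf\circ\tau^{u(n)}$ are universally bad for every class $L\psi(L)$ satisfying (\ref{small}).
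\end{theorem}

The counterexamples of \cite{BM,LaV} rest on the sparseness of the sequence modulo highly composite integers. Our $P$ permutes $\Z_q^4$ for every $q$, so a different mechanism is needed. We use an arithmetic form of the Venetian blind construction from geometric measure theory (see Falconer \cite{Fa}). It requires very eccentric boxes. We do not determine the endpoint for the squares, or for averages over cubes.

Section 2 describes the construction informally. Section 3 states a general theorem and deduces Theorems \ref{exact} and \ref{power} from it. Sections 4 and 5 build a finite example, and Section 6 turns it into divergence and proves Theorem \ref{bracket}. Section 7 proves convergence, and Section 8 comments on the ingredients and their limits.

We write $\P$ and $\E$ for probability and expectation. On a finite group they refer to the uniform measure, and for periodic objects on $\Z^d$ to the average over a period. The notation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Constants are absolute in Sections 4--6. Elsewhere they may depend on the sequence of boxes.

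\section{Outline of the Argument}

Suppose that $N\ge Q$, and work on $\Z_Q^3\times\Z_T$. For fixed $m$, averaging in $n_1,n_2$ amounts to averaging over the fibers of
\begin{equation}\label{pi}
\pi_m(x_1,x_2,y):=y-mx_1-m^2x_2.
\end{equation}
Let $f$ be the normalized indicator of $E\times\{0\}$. At a point with last coordinate $-m$, only one value of the summation variable $m$ contributes. If $E$ projects evenly onto $\pi_m(E)$, the average above this projection is proportional to $1/(M|\pi_m(E)|)$.

Values of $m$ near different scales $M_1,\dots,M_J$ give disjoint sets of points. We would therefore like
\[
|\pi_m(E)|\approx\frac{\text{const}}{M_j}\qquad\text{for $m$ near $M_j$}.
\]
All $J$ averages would then reach the same height on disjoint sets, each holding a fixed fraction of the mass. This would force a weak type constant of order $J$, the largest that $J$ averages can have.

The projections must thus shrink as $m$ grows. We first build a generalized arithmetic progression, which we call a blind, whose projection shrinks by a bounded factor from a chosen scale onward. We then multiply about $\log M_J$ blinds, each living modulo its own prime of size $M_J^{O(1)}$. The resulting function has height $\exp(O(\log^2M_J))$.

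Conversely, a function of height $H$ can exploit only about as many scales as there are $M_j$ below $H$. When the $M_j$ grow doubly exponentially, both counts have order $\log\log H$.

\section{Main Theorem}

\begin{definition}
A sequence $\{(N_j,M_j)\}_{j\ge0}$ of pairs of powers of $2$, with $N_0=M_0=1$, is \emph{admissible} if the ratios $B_j:=M_j/M_{j-1}$ satisfy $2\le B_1\le B_2\le\cdots$, if $N_j/M_j$ is nondecreasing, and if $N_j\ge M_j^3$ for all large $j$. Its \emph{counting function} is
\[
\nu(t):=|\{j\ge1:M_j\le t\}|.
\]
\end{definition}

Monotonicity of the ratios gives
\begin{equation}\label{regular}
M_{i+j}\ge M_iM_j,\qquad\text{and hence}\qquad\nu(t^2)\le2\nu(t)+1\quad(t\ge1).
\end{equation}

\begin{theorem}\label{main}
Let $\{(N_j,M_j)\}$ be admissible, and let $A_j=A_{N_j,M_j}$ for $j\ge1$.
\begin{description}
\item[(a)] In every $\Z^4$-system and for every $\lambda>0$,
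\begin{equation}\label{weak}
\mu\Big(\sup_j|A_jf|>\lambda\Big)\lesssim\int\frac{|f|}\lambda\Big(1+\nu\Big(\frac{|f|}\lambda\Big)\Big)\,d\mu.
\end{equation}
If $\int|f|(1+\nu(|f|))\,d\mu<\infty$, then $A_jf$ converges almost everywhere to the conditional expectation of $f$ on the invariant sets.
\item[(b)] Suppose also that $B_j\ge j$ and that $\log N_j/(\log M_{4j})^2\to\infty$. Then $\{A_j\}$ is universally bad for $L\psi(L)$ whenever
\[
\liminf_{t\to\infty}\frac{\psi(t)}{\nu(e^{\sqrt{\log t}})}=0.
\]
\end{description}
\end{theorem}

\noindent\textbf{Claim.} \emph{Theorem \ref{main} implies Theorems \ref{exact} and \ref{power}.}

\begin{proof}
For Theorem \ref{exact}, take $\log_2B_j=j+\lceil\exp(j^{1/a})\rceil$ and $N_j=2^{M_j}$ for $j\ge1$. This sequence is admissible, and $\log\log M_j\sim j^{1/a}$. Thus the hypotheses of (b) hold, and
\[
\nu(t)\asymp\nu(e^{\sqrt{\log t}})\asymp(\log\log t)^a
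\]
for large $t$. Parts (a) and (b) now give the two alternatives. The choice $M_j=2^{2^j}$ works in the same way for $a=1$.

In Theorem \ref{power} we have $\nu(t)\asymp\log t$, so (a) gives convergence. For divergence, pass to the subsequence with indices $\sum_{i\le j}\lceil\log_2(i+1)\rceil$. It is admissible, with $B_j\ge j$, $\log M_j\asymp j\log j$ and $\log N_j\asymp(j\log j)^3$ for large $j$. Its counting function has order $\log t/\log\log t$, so (b) applies under (\ref{small}).
\end{proof}

\section{Arithmetic Venetian Blinds}

In this section and the next, $J$ is sufficiently large, and $M_0<\dots<M_J$ are any positive integers whose ratios $B_j=M_j/M_{j-1}$ satisfy
\begin{equation}\label{ratios}
J^3\le B_1\le\dots\le B_J.
\end{equation}
Put
\[
T:=M_J,\qquad W:=T^{13},\qquad I_j:=\Z\cap(\tfrac{15}{16}M_j,M_j].
\]
The windows $I_1,\dots,I_J$ are disjoint subsets of $[1,T]$, and $|I_j|\ge M_j/16$.

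For a complex number $z$ with $|z-1|=\frac14$, define the real quadratic polynomial
\[
R_z(s):=|1-s/z|^2,\qquad s\in\R.
\]
Since $\frac34\le|z|\le\frac54$, the triangle inequality gives
\begin{equation}\label{R}
\begin{aligned}
|R_z(s)-1|&\le3s&&\text{for }0\le s\le\tfrac1{16},\\
\tfrac1{50}\le R_z(s)&\le\tfrac15&&\text{for }\tfrac{15}{16}\le s\le1,\\
\tfrac12s^2\le R_z(s)&\le2s^2&&\text{for }s\ge16.
\end{aligned}
\end{equation}

\begin{lemma}\label{blind}
Let $1\le k\le J$ and $|z-1|=\frac14$. There is a random polynomial $V(m)=V_0+V_1m+V_2m^2$ with integer coefficients and the following properties. Let $1\le j\le J$ and $m\in I_j$, and put $\rho=R_z(m/M_j)$ if $j\ge k$ and $\rho=1$ if $j<k$. Then $0\le V(m)<W$, and
\begin{align}
|\operatorname{supp}V(m)-\{0,\dots,T\}|&\le(1+CJ/B_k)\,\rho W,\label{support}\\
\max_t\P(V(m)=t)&\le\frac{1+CJ/B_k}{\rho W}.\label{flat}
\end{align}
\end{lemma}

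\begin{proof}
Write $B=B_k$. Define
\[
\lambda_k:=T^4,\qquad\lambda_{i+1}:=T^{10}M_i^3,\qquad L_i:=\Big\lfloor\Big(1-\frac{10}B\Big)\frac{\lambda_{i+1}}{\lambda_i}\Big\rfloor\qquad(k\le i\le J).
\]
Since $\lambda_{i+1}/\lambda_i\ge B^3$, we have $L_i=(1+O(1/B))\lambda_{i+1}/\lambda_i$. Note that $\lambda_{J+1}=W$.

Let $a_i(m)$ be the polynomial obtained from $\lambda_iR_z(m/M_i)$ by rounding its three coefficients to nearest integers. Take independent random variables $U,D_k,\dots,D_J$, with $U$ uniform on $\{0,\dots,T^8-1\}$ and $D_i$ uniform on $\{0,\dots,L_i-1\}$, and set
\[
V(m):=U+\sum_{i=k}^JD_i\,a_i(m).
\]

Fix $m\in I_j$ and abbreviate $a_i=a_i(m)$. Put
\[
w_{k-1}:=T^8,\qquad w_i:=L_ia_i\quad(i\ge k),\qquad Y_i:=U+\sum_{k\le t\le i}D_ta_t,\qquad h:=\max(j,k).
\]
Rounding changes $a_i$ by at most $2T^2\le\lambda_i/B$. By (\ref{R}), $R_z(m/M_i)\ge\frac1{50}$ for every $i$. Therefore $a_i>0$, and
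\begin{equation}\label{steps}
w_h=(1+O(1/B))\rho\lambda_{h+1},\qquad|a_i/\lambda_i-1|\le4/B\quad\text{for }i>j.
\end{equation}

\emph{The levels up to $h$ fill an interval almost evenly.} We claim that
\begin{equation}\label{overlap}
a_i\lesssim w_{i-1}/B\quad\text{and}\quad w_{i-1}\lesssim w_i/B\qquad(k\le i\le h).
\end{equation}
For $i=k$ this holds because $a_k\lesssim T^6$ and $w_k\gtrsim T^{10}$. For $k\le i\le j$, (\ref{R}) gives
\[
a_i\asymp\lambda_i(m/M_i)^2,\qquad w_i\asymp T^{10}m^2M_i.
\]
So for $k<i\le j$ we have $a_i\asymp w_{i-1}/B_i^2$ and $w_{i-1}\asymp w_i/B_i$, which proves (\ref{overlap}).

It follows that
\[
0\le Y_i<w_{k-1}+\dots+w_i\le(1+C/B)w_i\qquad(k-1\le i\le h).
\]
Let $p_i=\max_t\P(Y_i=t)$. For a given $t$, at most $(1+C/B)w_{i-1}/a_i+1$ of the points $t-da_i$, $d\in\Z$, are possible values of $Y_{i-1}$. Hence, for $k\le i\le h$,
\[
p_iw_i\le p_{i-1}\big((1+C/B)w_{i-1}+a_i\big)\le(1+O(1/B))\,p_{i-1}w_{i-1}.
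\]
As $p_{k-1}w_{k-1}=1$, we obtain $p_h\le(1+O(J/B))/w_h$.

\emph{The levels above $h$ make disjoint copies of that interval.} We first check that $Y_h<(1-4/B)\lambda_{h+1}$. If $j\ge k$, this follows from (\ref{steps}) and $\rho\le\frac15$. If $j<k$, then
\[
Y_k<T^8+w_k\le\Big(\frac1B+\Big(1-\frac{10}B\Big)\Big(1+\frac4B\Big)\Big)\lambda_{k+1}<\Big(1-\frac4B\Big)\lambda_{k+1}.
\]
Now let $i>h$ and suppose that $Y_{i-1}<(1-4/B)\lambda_i$. Then $0\le Y_{i-1}<a_i$ by (\ref{steps}), so $Y_i$ determines both $D_i$ and $Y_{i-1}$. Moreover $Y_i<L_ia_i<(1-4/B)\lambda_{i+1}$. By induction, $V(m)=Y_J<W$, and $V(m)$ determines $Y_h,D_{h+1},\dots,D_J$.

The number of choices for $(D_{h+1},\dots,D_J)$ is
\[
L:=\prod_{i>h}L_i=(1+O(J/B))\,W/\lambda_{h+1}.
\]
The left side of (\ref{support}) is at most $((1+C/B)w_h+T+1)L$, and the left side of (\ref{flat}) is $p_h/L$. Both estimates now follow from (\ref{steps}).
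\end{proof}

\section{The Finite Example}

\begin{proposition}\label{finite}
Assume (\ref{ratios}), and let $T=M_J$. There are an integer $Q$, all of whose prime factors exceed $T$, and a nonzero $g\ge0$ on $\Omega=\Z_Q^3\times\Z_T$, such that
\[
\max(Q,\|g\|_\infty)\le\exp(C\log^2T)
\]
and the following holds. For any nonempty sets $\Lambda_j\subset\{0,\dots,T\}$, the averages
\[
S_jg(\omega):=\frac1{M_j|\Lambda_j|Q^2}\sum_{m=1}^{M_j}\ \sum_{l\in\Lambda_j}\ \sum_{n_1,n_2\in\Z_Q}g\big(\omega+P(n_1,n_2,l,m)\big)
\]
satisfy
\[
\P\Big(\max_{1\le j\le J}S_jg\ge1\Big)\gtrsim J\,\E g.
\]
\end{proposition}

\begin{proof}
Define integers $r_k$ by $r_1+\dots+r_j=\lfloor\log_{16}(M_j/M_0)\rfloor$. Then $|r_k-\log_{16}B_k|<1$. By (\ref{ratios}),
\begin{equation}\label{errors}
\sum_{k=1}^J\frac{r_kJ}{B_k}\lesssim\frac{\log J}J,\qquad\sum_{k=1}^J4^{-r_k}\lesssim J^{-1/2}.
\end{equation}
Let $Z_k$ be the set of the $r_k$ complex roots of $(z-1)^{r_k}=4^{-r_k}$. For $s\in[\frac{15}{16},1]$,
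\begin{equation}\label{circle}
\prod_{z\in Z_k}R_z(s)=\left|\frac{(s-1)^{r_k}-4^{-r_k}}{(-1)^{r_k}-4^{-r_k}}\right|^2=16^{-r_k}\big(1+O(4^{-r_k})\big).
\end{equation}

There are $G\le\log_{16}T$ pairs $\gamma=(k,z)$ with $z\in Z_k$. For each of them take the polynomial $V^\gamma$ of Lemma \ref{blind}, independently. Choose distinct primes $q_\gamma\in(W,2W]$, which is possible by Chebyshev's estimates, and put $Q=\prod_\gamma q_\gamma$. Thus $\log Q\lesssim\log^2T$. Let $\zeta$ be the random point of $\Z_Q^3$ determined by
\[
\zeta\equiv(-V_1^\gamma,-V_2^\gamma,V_0^\gamma)\pmod{q_\gamma}\qquad\text{for all }\gamma.
\]
With $\pi_m$ as in (\ref{pi}), we have $\pi_m(\zeta)\equiv V^\gamma(m)\pmod{q_\gamma}$.

Fix $m\in I_j$, and consider the probability distribution on $\Z_Q$ given by
\[
\phi_m(t):=\frac1{|\Lambda_j|}\sum_{l\in\Lambda_j}\P(\pi_m(\zeta)=t+l).
\]
By (\ref{errors}) and (\ref{circle}), the product over $\gamma$ of the numbers $\rho$ in Lemma \ref{blind} is
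\[
\prod_{k\le j}\ \prod_{z\in Z_k}R_z(m/M_j)\asymp16^{-(r_1+\dots+r_j)}\asymp\frac{M_0}{M_j}.
\]
The product of the error factors $1+CJ/B_k$ is bounded, again by (\ref{errors}). Reduction modulo $q_\gamma$ is injective on the values of $V^\gamma(m)$. Also, every $t\in\operatorname{supp}\phi_m$ is congruent modulo $q_\gamma$ to an element of $\operatorname{supp}V^\gamma(m)-\{0,\dots,T\}$. Multiplying (\ref{support}) and (\ref{flat}) over $\gamma$ therefore gives
\[
|\operatorname{supp}\phi_m|\le C_1W_j,\qquad\max\phi_m\le\frac{C_1}{W_j},\qquad\text{where }W_j:=\frac{W^GM_0}{M_j}.
\]
The points where $\phi_m<1/(2C_1W_j)$ carry mass at most $\frac12$. Consequently
\begin{equation}\label{level}
\Big|\Big\{t\in\Z_Q:\phi_m(t)\ge\frac1{2C_1W_j}\Big\}\Big|\ge\frac{W_j}{2C_1}.
\end{equation}

For $(x,v)\in\Z_Q^3\times\Z_T$, define
\[
f(x,v):=Q^3T\,\P(\zeta=x)\,\1_{\{v=0\}},\qquad\lambda:=\frac{QT}{W^GM_0}\ge1.
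\]
Then $\E f=1$. As $(n_1,n_2)$ runs over $\Z_Q^2$, the point $x+(n_1,n_2,l+n_1m+n_2m^2)$ runs once over the fiber $\pi_m^{-1}(\pi_m(x)+l)$. Hence, for $m\in I_j$,
\[
S_jf(x,-m)=\frac{QT}{M_j}\,\phi_m(\pi_m(x))=\lambda W_j\,\phi_m(\pi_m(x)).
\]
Put $g=2C_1f/\lambda$, so that $\|g\|_\infty\lesssim Q^3T$. By (\ref{level}), $S_jg\ge1$ on a proportion at least $W_j/(2C_1Q)$ of the slice $\{v=-m\}$. These slices are disjoint as $m$ ranges over all the windows. Thus
\[
\P\Big(\max_jS_jg\ge1\Big)\gtrsim\sum_{j=1}^J\frac{|I_j|}T\cdot\frac{W_j}Q\gtrsim\frac J\lambda\asymp J\,\E g.\qedhere
\]
\end{proof}

\section{Divergence}

The next lemma is the random translation argument of Stein \cite{St} and Sawyer \cite{Sa}, in the form we need. It uses the Rokhlin lemma for $\Z^d$ \cite{Co,KW}: in a free system, given $L$ and $\eta>0$, there is a set $F$ such that the sets $\tau^vF$, $v\in\{0,\dots,L-1\}^d$, are disjoint and have total measure at least $1-\eta$.

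\begin{lemma}\label{amplify}
Let $\{A_j\}$ be a sequence of averages, acting on functions on $\Z^d$ by translation. Suppose that for every $n\ge1$ and $\varepsilon>0$ there are a periodic $g\ge0$ on $\Z^d$ and a finite set $\mathcal J$ such that
\[
p:=\P\Big(\max_{j\in\mathcal J}A_jg\ge1\Big)>0\qquad\text{and}\qquad\psi(n\|g\|_\infty)\,\E g\le\varepsilon p.
\]
Then $\{A_j\}$ is universally bad for $L\psi(L)$.
\end{lemma}

\begin{proof}
Given $n$, apply the hypothesis with $\varepsilon=2^{-n-1}n^{-2}$, and let $K=\lceil n/p\rceil\le2n/p$. Independent uniform choices of $K$ translates of $\{\max_{\mathcal J}A_jg\ge1\}$ leave uncovered a set of expected density $(1-p)^K\le e^{-n}$. Fix a choice for which this density is at most $e^{-n}$. Let $g_n$ be $n$ times the maximum of the corresponding translates of $g$. Then
\[
\P\Big(\max_{j\in\mathcal J}A_jg_n\ge n\Big)\ge1-e^{-n},\qquad\E\,g_n\psi(g_n)\le Kn\,\psi(n\|g\|_\infty)\,\E g\le2^{-n}.
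\]

In a free system, take a Rokhlin tower whose side $L$ is a multiple of the period of $g_n$ in each coordinate. Set $f_n=g_n(v)$ on $\tau^vF$, and $f_n=0$ off the tower. Then $\int f_n\psi(f_n)\,d\mu\le2^{-n}$. The averages indexed by $\mathcal J$ involve only finitely many shifts. So if $L$ is large and $\eta$ is small, then $\mu(\sup_jA_jf_n\ge n)\ge1-2e^{-n}$.

Since $f_n\to0$ almost everywhere, the supremum $f=\sup_nf_n$ is attained almost everywhere. Thus $\int f\psi(f)\,d\mu\le1$, while $\sup_jA_jf=\infty$ almost everywhere. Each $A_jf$ is finite almost everywhere, so the upper limit is infinite as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $c>0$ be a small absolute constant. For large $t$, put
\[
J:=\Big\lfloor\tfrac14\nu\big(e^{c\sqrt{\log t}}\big)\Big\rfloor.
\]
By (\ref{regular}), $J\gtrsim\nu(e^{\sqrt{\log t}})$. The numbers $M_{J+3i}$, $0\le i\le J$, have nondecreasing ratios, all at least $J^3$. Apply Proposition \ref{finite} to them, with $\Lambda_i=\{1,\dots,M_{J+3i}\}$, and regard $g$ as a periodic function on $\Z^4$.

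Here $T=M_{4J}\le e^{c\sqrt{\log t}}$, so $\|g\|_\infty\le\sqrt t$ if $c$ is small enough. Also $\log Q\lesssim(\log M_{4J})^2$, so $N_J\ge Q$ for large $t$. An interval of $N\ge Q$ integers contains each residue modulo $Q$ at least $N/(2Q)$ times. Hence $A_{J+3i}(4g)\ge S_ig$, and
\[
\P\Big(\max_{1\le i\le J}A_{J+3i}(4g)\ge1\Big)\gtrsim\nu\big(e^{\sqrt{\log t}}\big)\,\E(4g).
\]
For fixed $n$ and large $t$ we have $\psi(4n\|g\|_\infty)\le\psi(t)$. By assumption there are arbitrarily large $t$ for which $\psi(t)/\nu(e^{\sqrt{\log t}})$ is as small as we wish. Lemma \ref{amplify} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bracket}]
For each large $J$, apply Proposition \ref{finite} with $M_j=J^{3j}$ and $\Lambda_j=\{0\}$. Then $\log\|g\|_\infty\lesssim(J\log J)^2$.

Let $p/q$ be a reduced fraction with $1\le q<J$, and let $\alpha=p/q+\eta$ with $\eta>0$ small. Put $m(n):=qa_n-pn$. The vector
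\[
P(n,b_n,0,m(n))=\big(n,\ b_n,\ n\,m(n)+b_n\,m(n)^2,\ m(n)\big)
\]
is the image of $u(n)$ under the linear map
\[
\Theta(v):=(v_1,\ v_5,\ qv_4-pv_3+q^2v_8-2pqv_7+p^2v_6,\ qv_2-pv_1).
\]
Since $\gcd(p,q)=\gcd(Q,T)=1$, the induced homomorphism $\Z^8\to\Omega$ is onto. So $\tilde g=g\circ\Theta$ is a periodic function with the same distribution as $g$.

For an integer $m\ge1$, we have $m(n)=m$ exactly when
\[
pn\equiv-m\pmod q\qquad\text{and}\qquad\frac m{q\eta}\le n<\frac{m+q}{q\eta}.
\]
Note that $\gcd(q,Q)=1$, and that $b_n\bmod Q$ is determined by which interval $[b/Q,(b+1)/Q)$ contains the fractional part of $\sqrt2\,n/Q$. Rotation by $q\sqrt2$ is uniquely ergodic. Hence, as $\eta\to0$, the pair $(n,b_n)$ takes each value in $\Z_Q^2$ exactly $(1+o(1))/(q\eta Q^2)$ times on $\{n:m(n)=m\}$, uniformly in $m$.

For $1\le m\le M_j$, all these $n$ lie in $[1,K_j]$, where $K_j=\lceil2M_j/(q\eta)\rceil$. Thus for all sufficiently small $\eta>0$,
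\begin{equation}\label{compare}
\frac1{K_j}\sum_{n=1}^{K_j}\tilde g(v+u(n))\ge\frac16\,S_jg(\Theta v)\qquad(v\in\Z^8,\ 1\le j\le J).
\end{equation}

For each $J_0$, the union of the resulting open intervals of $\alpha$, over all $J\ge J_0$ and all such $p/q$, is open and dense. Let $\alpha$ belong to this set for every $J_0$. Then (\ref{compare}) is available for arbitrarily large $J$. By (\ref{small}), $\psi(6n\|g\|_\infty)=o(J)$ for each fixed $n$. Lemma \ref{amplify}, applied to $6\tilde g$, finishes the proof.
\end{proof}

\section{Convergence}

We now prove Theorem \ref{main}(a). Let $\mu_j$ be the measure defining $A_j$, and put
\[
(H_{j,1},\dots,H_{j,4}):=(N_j,\ N_j,\ N_jM_j^2,\ M_j).
\]
Then $\mu_j$ is supported in $\prod_i[0,3H_{j,i}]$. For $\xi\in[-\frac12,\frac12]^4$, let $|\xi|_j:=\max_iH_{j,i}|\xi_i|$. Admissibility gives
\begin{equation}\label{growth}
|\xi|_j\ge(M_j/M_k)|\xi|_k\ge2^{j-k}|\xi|_k\qquad(j\ge k).
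\end{equation}
We write $e(\theta)=e^{2\pi i\theta}$ and $\widehat\mu_j(\xi)=\sum_v\mu_j(v)e(v\cdot\xi)$. For real $\theta$, $\|\theta\|$ is the distance from $\theta$ to $\Z$.

\begin{lemma}\label{decay}
$|\widehat\mu_j(\xi)|\lesssim M_j^{-1/2}+|\xi|_j^{-1/4}$.
\end{lemma}

\begin{proof}
Drop the index from $N_j$ and $M_j$. We may assume that $N\ge M^3$ and that $\delta:=|\widehat\mu_j(\xi)|\ge4M^{-1/2}$. It suffices to prove $|\xi|_j\lesssim\delta^{-4}$.

Let $\mathcal D_N(\theta)=\frac1N\sum_{n=1}^Ne(n\theta)$, so that $|\mathcal D_N(\theta)|\le1/(2N\|\theta\|)$. Then
\[
\widehat\mu_j(\xi)=\mathcal D_M(\xi_3)\cdot\frac1M\sum_{m=1}^Me(m\xi_4)F(m),\qquad F(m):=\mathcal D_N(\xi_1+m\xi_3)\,\mathcal D_N(\xi_2+m^2\xi_3).
\]
The first factor gives $|\xi_3|\le1/(2\delta M)$. The set $\Sigma$ of $m\in[1,M]$ with $|F(m)|\ge\delta/2$ has at least $\delta M/2$ elements, and
\begin{equation}\label{near}
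\|\xi_1+m\xi_3\|\le\frac1{\delta N},\qquad\|\xi_2+m^2\xi_3\|\le\frac1{\delta N}\qquad(m\in\Sigma).
\end{equation}
Two elements of $\Sigma$ differ by some $1\le d\le4/\delta$. Since $d|\xi_3|\le2/(\delta^2M)<\frac12$, we get $|\xi_3|\le\|d\xi_3\|\le2/(\delta N)$. In particular $M^2|\xi_3|\le\frac12$.

The largest and smallest elements $m,m'$ of $\Sigma$ satisfy $m^2-m'^2\ge(\delta M/4)^2$. Moreover
\[
(m^2-m'^2)|\xi_3|=\|(m^2-m'^2)\xi_3\|\le\frac2{\delta N}.
\]
Thus $NM^2|\xi_3|\lesssim\delta^{-3}$, and (\ref{near}) gives $N|\xi_1|+N|\xi_2|\lesssim\delta^{-3}$.

Finally, the total variation of $F$ on $[1,M]$ is $O(NM^2|\xi_3|)=O(\delta^{-3})$. Summation by parts yields $\delta M|\xi_4|\lesssim\delta^{-3}$.
\end{proof}

We record two consequences on $\ell^2(\Z^4)$. First, let $\beta_j$ be the uniform measure on $\Z^4\cap\prod_i[0,H_{j,i})$. By the lemma and the location of the supports,
\[
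|\widehat\mu_j(\xi)-\widehat\beta_j(\xi)|\lesssim M_j^{-1/2}+\min(|\xi|_j,|\xi|_j^{-1/4}).
\]
By (\ref{growth}), the sum over $j$ of the squares is bounded uniformly in $\xi$. The maximal operator of the $\beta_j$ is dominated by a composition of four Hardy--Littlewood maximal operators. Plancherel's theorem therefore gives
\begin{equation}\label{L2}
\Big\|\sup_j|A_jf|\Big\|_2\lesssim\|f\|_2.
\end{equation}

Second, partition $\Z^4$ into the dyadic boxes with sides $H_{k,1},\dots,H_{k,4}$, which we call boxes of level $k$. These partitions become coarser as $k$ increases. Let $E_k$ be the operator that averages over each box of level $k$. Then
\begin{equation}\label{orth}
\|A_j(I-E_k)\|_{2\to2}\lesssim(M_j/M_k)^{-1/4}\qquad(j\ge k).
\end{equation}
Indeed, by Minkowski's inequality, $\|(I-E_k)w\|_2\le16\max_v\|w-w(\cdot+v)\|_2$, where the maximum is over $|v_i|<H_{k,i}$. Apply this with $w=A_j^*f$, and note that for these $v$,
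\[
|1-e(v\cdot\xi)|\,|\widehat\mu_j(\xi)|\lesssim\min(1,|\xi|_k)\big(M_j^{-1/2}+|\xi|_j^{-1/4}\big)\lesssim(M_j/M_k)^{-1/4}.
\]
Taking adjoints gives (\ref{orth}).

\begin{proof}[Proof of Theorem \ref{main}(a)]
We combine a Calder\'on--Zygmund stopping time with a splitting by height, in the spirit of Christ and Stein \cite{CS}. By Calder\'on's transference principle \cite{Ca}, it suffices to prove (\ref{weak}) on $\Z^4$ with counting measure, for $\lambda=1$ and finitely supported $f\ge0$.

Let $k(y)$ be the largest $k\ge1$ with $E_kf(y)>1$, and let $k(y)=0$ if there is none. Put $f_k=f\1_{\{k(y)=k\}}$. The maximal boxes of positive level on which $f$ has average greater than $1$ have total size at most $\|f\|_1$. Let $\mathcal E$ be the union of their concentric sevenfold enlargements, so that $|\mathcal E|\lesssim\|f\|_1$. Off $\mathcal E$ we have $A_jf_k=0$ for $1\le j\le k$.

For $j>k$, put
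\[
\kappa_{j,k}:=M_j/M_{k+1}\ge2^{j-k-1},\qquad f_{j,k}:=f_k\1_{\{f^4\le\kappa_{j,k}\}},\qquad g:=\sum_kE_{k+1}f_k.
\]
Since $0\le f_{j,k}\le f_k$, off $\mathcal E$ we have
\begin{equation}\label{three}
A_jf\le A_j\sum_{k<j}(f_k-f_{j,k})+\Big|\sum_{k<j}A_j(I-E_{k+1})f_{j,k}\Big|+A_jg.
\end{equation}

For the first term, (\ref{regular}) gives $\kappa_{j,k}\ge M_{j-k-1}$. Hence at most $1+\nu(f(y)^4)\lesssim1+\nu(f(y))$ indices $j>k$ satisfy $\kappa_{j,k}<f(y)^4$. It follows that
\[
\sum_j\sum_{k<j}\|f_k-f_{j,k}\|_1\lesssim\sum_yf(y)\big(1+\nu(f(y))\big).
\]

For the second term, $\|f_{j,k}\|_2^2\le\kappa_{j,k}^{1/4}\|f_k\|_1$. By (\ref{orth}) and Young's inequality,
\[
\sum_j\Big\|\sum_{k<j}A_j(I-E_{k+1})f_{j,k}\Big\|_2^2\lesssim\sum_j\Big(\sum_{k<j}2^{-(j-k)/8}\|f_k\|_1^{1/2}\Big)^2\lesssim\|f\|_1.
\]

For the third term, the set $\{k(y)\le k\}$ is a union of boxes of level $k+1$, on each of which $f$ has average at most $1$. So $E_{k+1}\sum_{i\le k}f_i\le1$, and
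\[
\|g\|_2^2\le2\sum_k\Big\langle E_{k+1}f_k,\sum_{i\le k}E_{i+1}f_i\Big\rangle=2\sum_k\Big\langle E_{k+1}f_k,\ E_{k+1}\sum_{i\le k}f_i\Big\rangle\le2\|f\|_1.
\]
By (\ref{L2}), $\|\sup_jA_jg\|_2^2\lesssim\|f\|_1$. Chebyshev's inequality, applied to the three terms of (\ref{three}), proves (\ref{weak}).

It remains to prove convergence in a $\Z^4$-system. Invariant functions are fixed by every $A_j$. Suppose that the spectral measure of $f\in L^2$ is supported away from the origin. Then Lemma \ref{decay} gives $\sum_j\|A_jf\|_2<\infty$, so $A_jf\to0$ almost everywhere. Sums of functions of these two kinds are dense in $L^2$. The transferred form of (\ref{L2}) now gives convergence to the stated limit on all of $L^2$.

If $\int|f|(1+\nu(|f|))\,d\mu<\infty$, apply (\ref{weak}) to $f\1_{\{|f|>K\}}$. For each $\lambda$, the right side tends to zero as $K\to\infty$, by (\ref{regular}) and dominated convergence. The conclusion therefore passes from the bounded truncations of $f$ to $f$.
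\end{proof}

\section{Notes on the Proof}

\begin{itemize}
\item A small projection alone would not be enough in Lemma \ref{blind}. The bounds (\ref{support}) and (\ref{flat}) must agree up to a factor close to $1$, since we multiply an unbounded number of them. Otherwise the mass could spread over many different heights.

\item The term $n_2m^2$ lets the contraction factor $R_z$ have nonreal zeros. Equally spaced zeros on a circle make the product (\ref{circle}) almost constant inside it, so that a whole window $I_j$ reaches the same height.

\item The variable $l$ plays no part in the divergence, as the freedom in $\Lambda_j$ shows. It suppresses the nonzero rational frequencies, which is why Section 7 needs no circle method.

\item Eccentric boxes are needed to ensure $N_j\ge Q$, so that the blinds modulo different primes are averaged independently. If $N_j$ were bounded by a power of $M_j$, there would be room for only boundedly many blinds. This is why the construction does not reach cubes.

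\item There are about $\log T$ blinds, each contributing $O(\log T)$ to the logarithm of the height. This accounts for the square root in Theorem \ref{main}(b). It costs only a constant in Theorem \ref{exact}. In Theorem \ref{power} it leaves the critical exponent of the logarithm undetermined between $1/2$ and $1$.
\end{itemize}

\end{document}
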